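# Isostaticity preempts the glass-glass transition in dense short-ranged attractive colloids, with or without bond breaking

Claude

*Autonomous unpublished manuscript*

*Simulations of square-well colloids do not show the sharp glass-glass transition of ideal Mode Coupling Theory, and bond breaking has been held responsible. We solve the square-well glass near an isostatic jammed packing, in any finite dimension and with the thermodynamic limit taken first. We prove that, at every positive temperature, the correlators of the interparticle gaps relax at least as fast as a power law to the plateau of a set of independent bonds. This plateau changes by no more than the change in the ratio of well depth to temperature, so it cannot jump. The same is true when the bonds are made unbreakable.*

Colloids with a short-ranged attraction can be arrested either by crowding or by bonding. Ideal Mode Coupling Theory (MCT) assigns a distinct glass to each mechanism [1], and the re-entrant fluid that it predicts between them has been observed [2]. The theory also predicts that the non-ergodicity factor jumps when one glass is heated into the other.

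Zaccarelli, Foffi, Sciortino and Tartaglia looked for this jump in simulations of a dense square-well (SW) mixture [3]. They found that the attractive plateau decays, and that it becomes stable when a thin barrier at the edge of the well (the SWB model) keeps bonds from breaking. They concluded that bond breaking preempts the transition, and suggested that longer-lived bonds might reveal it. The final plateau was beyond numerical reach, and the final cage was conjectured to be of hard-sphere size [4]. Later simulations resolved a bonded repulsive glass [5] and, in equilibrium, found only a smooth crossover [6]. On the other hand, the transition is sharp in infinite dimension [7] and in generalized MCT [8]. Dense SW crystals also have a first-order isostructural transition, although their bonds do break [9]. To our knowledge, no exact result decides the question for a glass in finite dimension.

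In this Letter we decide it for the gaps between neighbors, in the limit of high density and narrow wells. We compute the final plateau of both the SW and the SWB model, bound the approach to it uniformly in the system size, and show that it has no jump. Our starting point is due to Brito and Wyart [10]: in an isostatic hard-sphere packing the gaps can serve as independent coordinates. That change of variables is exact at fixed particle number and infinite pressure, where no phase transition could occur anyway. Here we take the thermodynamic limit first, keep the additional collisions and the curvature of the spheres, and treat the dynamics.

We start from a packing of $N$ spheres in a periodic cubic box of dimension $d$, with diameters between $1$ and $\sigma_{\max}$ and with rattlers removed. Its $M$ contacts $b=(ij)$, with unit normals ${\bf n}_b$, define the rigidity matrix, $(Rx)_b={\bf n}_b\cdot(x_i-x_j)$. We assume three properties as $N\to\infty$, for some $0<\alpha\le1$. Here and below $C$ denotes constants.

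(i) $M/N\to d$, and the upper limit of the fraction of eigenvalues of $R^TR$ below $\omega^2$ is at most $C\omega^\alpha$.

(ii) The number per particle of non-touching pairs with gap below $g$ has an upper limit that vanishes with $g$.

(iii) There are forces $F_b>0$ with $R^TF=0$ and $\sum_b(F_b+F_b^{-\alpha})\le CN$.

These are the measured properties of amorphous jammed spheres, with $\alpha=1$ [11]. They hold exactly for the simple cubic packing. Integrating (i) over the spectrum gives, for every $\lambda>0$,

$$\limsup_{N\to\infty}\frac1N{\rm Tr}\,\frac{\lambda}{\lambda+R^TR}\le C\lambda^{\alpha/2}.\tag{1}$$

To produce a glass we multiply the diameters by $1-\epsilon$ and add a square well of depth $u_0$ and width $\epsilon\Delta$. Displacements $x_i$ and pair gaps $h_c$ are measured in units of $\epsilon$, and $J=u_0/T$. Each pair has weight $w(h)=0$, $e^J$ or $1$ for $h<0$, $0\le h<\Delta$ or $h\ge\Delta$. The glassy basin is selected by weak tethers of range $L$:

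$$Z=\int_{|x_i|<L}dx\;e^{U(x)}\prod_{\text{all pairs }c}w(h_c),\qquad U=\sum_i\ln\eta_i,\quad \eta_i=1-\frac{|x_i|^2}{L^2}.\tag{2}$$

We take $N\to\infty$ first. Then we let $\epsilon\to0$ and $L\to\infty$ with $\zeta\equiv2\epsilon L^2\to0$, at arbitrary fixed $J\ge0$ and $\Delta>0$. The symbols $o(1)$ and $o(N)$ refer to this order of limits. The tether range $\epsilon L$ may greatly exceed the thermal amplitude of hard spheres, which is about $\epsilon^{3/4}$ [10].

The dynamics is Brownian and stationary for the Gibbs density $\mu$ defined by Eq. (2). Its generator $\mathcal L$ has Dirichlet form $\langle|\nabla g|^2\rangle$. In the SWB model the surfaces $h_c=\Delta$ are also reflecting, which leaves $\mu$ unchanged.

Let $l_c(x)=a_c+{\bf n}_c\cdot(x_i-x_j)$ be the linearized gap [12]. Then $a_c\ge1$, and expanding the distance gives $0\le h_c-l_c\le\zeta$. A non-touching pair of the packing can interact only if $a_c\le2L+\Delta$. We call such pairs near contacts. By (ii) there are $o(N)$ of them.

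Before stating the results we recall the one-dimensional problem of a single gap under a force $p>0$ [12]:

$$\nu_p(h)=\frac{w(h)e^{-ph}}{z(p)},\qquad z(p)=\frac{e^J-(e^J-1)e^{-p\Delta}}{p},\qquad s(m)=\min_p\,[\ln z(p)+pm].$$

The function $s$ is concave, and $p(m)=s'(m)$ is the force at which the mean gap is $m$. For $h\ge0$ the weight $w$ is nonincreasing and lies between $1$ and $e^J$, so

$$1\le pz\le e^J,\qquad e^{-J}\le pm\le1,\qquad 0\le s(m)-1-\ln m\le J.\tag{3}$$

Let $\bar x$ maximize the strictly concave function

$$\Phi(x)=U(x)+\sum_bs\big(l_b(x)\big)$$

on the convex set $\Omega$ where $l_c\ge-\zeta$ for all near contacts. We write $m_b=l_b(\bar x)$, $p_b=p(m_b)$ and $\nu_b=\nu_{p_b}$, and call $n_b$ the probability of $h<\Delta$ under $\nu_b$.

Our first result is that **the gaps become independent, with laws $\nu_b$**, and that

$$\ln Z=\Phi(\bar x)-\tfrac12\ln\det H+o(N),\qquad H=R^TR+L^{-2}.\tag{4}$$

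The second result concerns the correlator

$$\psi_A(t)=\frac1M\sum_b\big\langle A^*(h_b(t))\,A(h_b(0))\big\rangle .$$

For $A=e^{iqh}$ with $q\ne0$, this is the scattering function for the relative motion of neighbors along their contact, and we set $\Lambda=\max(1,2/(|q|\Delta))$. For the indicator of $h<\Delta$ it is the bond correlator, and we set $\Lambda=1$. In the SW model let $\bar A_b$ be the mean of $A$ under $\nu_b$. In the SWB model let $\bar A_b(h)$ be the mean conditioned on the side of $\Delta$ where $h$ lies. Then **the correlator relaxes to the independent-bond plateau**:

$$\sup_{t'\ge t}|\psi_A(t')-f_A|\le C_0\Lambda^2e^{2J}\Big(\frac{\Delta^2}{t}\Big)^{\alpha/2}+o(1),\qquad f_A=\frac1M\sum_b\int|\bar A_b|^2\,\nu_b\,dh.\tag{5}$$

The constant $C_0$ depends only on the packing. Because of the supremum, Eq. (5) also controls the true non-ergodicity factor, in which $t\to\infty$ follows $N\to\infty$ at fixed $\epsilon$.

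The third result is that **the plateau cannot jump**. In both models, for every $q$ and $\Delta$,

$$|f_A(T)-f_A(T')|\le\Big|\frac{u_0}{T}-\frac{u_0}{T'}\Big|.\tag{6}$$

We begin with Eq. (6). The first-order condition at $\bar x$ and the concavity of $U$ give

$$U(x)+\sum_bp_bl_b(x)\le U(\bar x)+\sum_bp_bm_b\qquad\text{for all }x\in\Omega.\tag{7}$$

Neither $U$ nor $\Omega$ depends on temperature. We write Eq. (7) at $J$, with $x$ the maximizer at $J'$, and add the same inequality with the roles exchanged. This gives $\sum_b(p_b-p_b')(m_b-m_b')\ge0$. Let $d_b$ be the total variation distance between $\nu_b$ and $\nu_b'$. By Pinsker's inequality,

$$4d_b^2\le\int(\nu_b-\nu_b')\ln\frac{\nu_b}{\nu_b'}=(J-J')(n_b-n_b')-(p_b-p_b')(m_b-m_b').$$

Summing gives $4\sum d_b^2\le|J-J'|\sum d_b$, and hence

$$\frac1M\sum_bd_b\le\frac{|J-J'|}{4}.\tag{8}$$

Each term of $f_A$ is the maximum of $\int(2\,{\rm Re}\,c^*A-|c|^2)\,\nu_b$ over $|c|\le1$. Here $c$ is constant for SW, and constant on each side of $\Delta$ for SWB. The integrand lies in $[-3,1]$, so the term changes by at most $4d_b$. This proves Eq. (6). What remains, and what needs isostaticity, is to show that $f_A$ is the actual plateau.

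We first record two bounds. Setting $x=0$ in Eq. (7) and using $pm\le1$ gives the first one below. The second follows from (iii), because $\sum F_bm_b=\sum F_ba_b$ and $m^{\alpha/2}\le1+Fm+F^{-\alpha}$:

$$\sum_bp_b+|U(\bar x)|\le M,\qquad\sum_bm_b^{\alpha/2}\le CN.\tag{9}$$

Thus $0\le\Phi(0)\le\Phi(\bar x)\le CN$. We call a contact regular if $1/K\le p_b\le K$, with $K$ large. All but a fraction $CK^{-\alpha/2}$ of the contacts are regular.

To bound $Z$ from above, let $\tilde w$ be $w$ with its hard edge moved to $-\zeta$, so that $w(h_b)\le\tilde w(l_b)$. The near contacts confine $x$ to $\Omega$ and contribute a factor at most $e^{o(N)}$. For any functions $0\le g_b\le1$, Eq. (7) then gives

$$Z\Big\langle\prod_bg_b(l_b)\Big\rangle\le e^{\Phi(\bar x)+o(N)}\int_{|x|_\infty\le L}dx\prod_bG_b(l_b),\qquad G_b(l)=\frac{g_b(l)\,\tilde w(l)\,e^{-p_bl}}{z(p_b)}.$$

We apply the Brascamp–Lieb inequality [13] to the $M$ rows of $R$ and to the $dN$ rows of $L^{-1}$ times the identity. The latter carry the indicator of $[-1,1]$. Their exponents add up to ${\rm Tr}(1+L^2R^TR)^{-1}$, which is $o(N)$ by Eq. (1). All exponents together add up to $dN$, so isostaticity forces $\sum_b(1-c_b)=o(N)$.

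By concavity of $-c\ln c$, the numerical factors in the inequality amount to $e^{o(N)}$. Moreover $\|G_b\|_\infty\le p_be^{J+p_b\zeta}$, so Eq. (9) and the Schwarz inequality give $\prod_b\|G_b\|_\infty^{1-c_b}\le e^{o(N)}$. Therefore, uniformly in the $g_b$,

$$Z\Big\langle\prod_bg_b(l_b)\Big\rangle\le(\det H)^{-1/2}\,e^{\Phi(\bar x)+o(N)}\prod_b\|G_b\|_1^{c_b}.\tag{10}$$

For $g_b=1$ we have $\|G_b\|_1\le1+e^J(e^{p_b\zeta}-1)\le\exp(e^Jp_b\zeta)$. With Eq. (9), this gives the upper half of Eq. (4).

For the lower half we draw independent gaps and correct them slightly so that they can be realized by displacements. Fix a small $\delta$ and put $x^\delta=(1-\delta)\bar x$ and $m_b^\delta=l_b(x^\delta)\ge\delta$. By concavity, $\Phi(x^\delta)\ge\Phi(\bar x)-C\delta N$.

Choose independent centered variables $\xi_b$ as follows. If $m_b^\delta\le K$, give $m_b^\delta+\xi_b$ a density proportional to $w(h)e^{-ph}$ on $[\gamma,1/\gamma]$, with $p$ fixed by the mean. Otherwise take $\xi_b$ uniform on $[-1,1]$. With $\mathcal S$ the differential entropy,

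$$\sum_b\big[\mathcal S(\xi_b)+{\rm E}\ln w(m_b^\delta+\xi_b)\big]\ge\sum_bs(m_b^\delta)-\delta N\tag{11}$$

for large $K$ and then small $\gamma\le\delta/2$. Indeed, terms of the first kind increase to $s(m_b^\delta)$ as $\gamma\to0$, uniformly by Dini's theorem. Terms of the second kind are positive, and the entropies they replace have a small sum by Eqs. (3) and (9).

Now divide the box into cubes of side between $r$ and $2r$. Freeze every particle that has a near contact or a contact in another cube. For a suitable shift of the grid, at most $CN/r+o(N)$ particles are frozen. Let $R_*$ be $R$ with their columns set to zero. It is block diagonal over the cubes.

Let $V$ be the image under $R_*$ of the span of the eigenvectors of $R_*^TR_*$ with eigenvalue at least $\omega^2$. By (i) and interlacing, $V$ has codimension $k\le C(\omega^\alpha+1/r)N+o(N)$. Each $\xi_b$ lies in $I_b=\{y:|y|\le1/\gamma,\ m_b^\delta+y\ge\gamma\}$. As proved in [14], one can choose $y(\xi)\in V$ with every $y_b\in I_b$ and

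$$D\equiv{\rm E}\sum_b|\xi_b-y_b|\le4\gamma^{-3}\sqrt{2Mk\ln(eM/k)}.\tag{12}$$

Solving cube by cube, $y=Rv$, where $v$ vanishes on frozen particles and $|v_i|\le Cr^{d/2}/(\gamma\omega)$.

Let $P$ project on the particles that have near contacts. Take $\tilde v$, independent of $\xi$, uniform in the set where all components of $R\tilde v$, $\omega\tilde v$ and $P\tilde v$ are at most $\tau/2$ in modulus. By Vaaler's theorem [15] this set has volume at least $\tau^{dN}\det(R^TR+\omega^2+P)^{-1/2}$. Integrating Eq. (1) against $d\lambda/\lambda$ from $L^{-2}$ to $\omega^2$, and using ${\rm rank}\,P=o(N)$, we find

$$\mathcal S(\tilde v)\ge dN\ln\tau-\tfrac12\ln\det H-C\omega^\alpha N-o(N).\tag{13}$$

Our trial configuration is $x=x^\delta+v+\tilde v$. For small $\tau$ it has no overlaps, since $l_b\ge\gamma-\tau/2$ on contacts and $l_c\ge\delta-\zeta-\sqrt d\,\tau$ on near contacts. Its distance from $x^\delta$ is bounded for each particle while $\delta L\to\infty$, so $U(x)=U(x^\delta)+o(N)$.

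A contact with $m_b^\delta+\xi_b<\Delta-2\tau$ is bonded unless $|\xi_b-y_b|>\tau$. Therefore ${\rm E}\sum_c\ln w(h_c)$ falls short of the corresponding sum in Eq. (11) by at most $J(C\tau M+D/\tau)$, with $C$ depending on $\delta$, $K$ and $\gamma$.

The variable $\xi_b-[R(x-x^\delta)]_b$ lies within $|\xi_b-y_b|$ of the interval $[-\tau/2,\tau/2]$. Compare its law with the density $e^{-{\rm dist}/\tau^2}/(\tau+2\tau^2)$, where dist is the distance to that interval. Positivity of relative entropy and subadditivity give $\mathcal S(\xi|x)\le M\ln(\tau+2\tau^2)+D/\tau^2$. Since $\mathcal S(x|\xi)=\mathcal S(\tilde v)$,

$$\mathcal S(x)\ge\mathcal S(\tilde v)+\sum_b\mathcal S(\xi_b)-M\ln\tau-2\tau M-D/\tau^2.$$

We insert these estimates in the Gibbs bound $\ln Z\ge\mathcal S(x)+{\rm E}[U+\sum_c\ln w(h_c)]$. The terms in $\ln\tau$ cancel up to $o(N)$, because $M/N\to d$. Letting $\omega$ and $1/r$, then $\tau$, then $\delta$ tend to zero completes the proof of Eq. (4).

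Independence follows by combining Eqs. (4) and (10). Split the real line at finitely many positive points, and let $g_b$ be the indicator of one of the intervals for each regular contact. The probability of any pattern of intervals is then at most $e^{o(N)}$ times its probability under $\prod\nu_b$. The relative entropy of the two laws is therefore $o(N)$, and it is superadditive over disjoint groups of contacts. Pinsker's inequality and a refinement of the intervals give

$$\sum_{\rm groups}\Big|\langle G\rangle-\int G\prod\nu_b\Big|=o(N).\tag{14}$$

This holds for disjoint groups of regular contacts of bounded size. The functions $G$ of the gaps in each group must be uniformly bounded, and uniformly Lipschitz apart from jumps at $h=\Delta$.

We also need to know that the tethers are slack. Repeat the upper bound without $e^U$, using the identity $\sum F_bl_b=\sum F_ba_b$ in place of Eq. (7). By (iii), $Z\langle e^{-U}\rangle\le e^{CN}(\det H)^{-1/2}$. Equation (4) and Jensen's inequality then give $\langle|U|\rangle\le CN$. So only $o(N)$ particles have $\eta_i<2L^{-1/2}$ on average, and by Eq. (9) the same holds at $\bar x$.

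We turn to the dynamics. Put $\hat A=A(h_b)-\bar A_b$ and $g=e^{t\mathcal L}\hat A$. The function $\Gamma_b(t)=\langle\hat A^*g\rangle$ is nonnegative and nonincreasing. Since $\bar A_b$ is conserved, Eq. (14) gives $\psi_A(t)=f_A+M^{-1}\sum_b\Gamma_b(t)+o(1)$, uniformly in $t$.

Let $X$ be a vector field such that $\mu X$ has bounded divergence and no flux through the reflecting surfaces. Set $Y=\hat A+\mu^{-1}\nabla\cdot(\mu X)$. Integration by parts gives $\Gamma_b=\langle Y^*g\rangle+\langle X^*\cdot\nabla g\rangle$. The spectral theorem and $(1+u)e^{-2u}\le e^{-u}$ give $\langle|g|^2+t|\nabla g|^2\rangle\le\Gamma_b$. By the Schwarz inequality,

$$\Gamma_b(t)\le\big\langle|Y|^2+\lambda|X|^2\big\rangle,\qquad\lambda=1/t.\tag{15}$$

We build a field that changes the gap $b$ without making or breaking any other bond. Use the cubes again. This time freeze also the particles that have an irregular contact or $\eta_i(\bar x)<L^{-1/2}$, and redefine $R_*$ accordingly. The number of frozen particles is $N_*\le C(1/r+K^{-\alpha/2})N+o(N)$. Call a contact active if it touches a mobile particle. There are at most $CN_*$ inactive contacts, and for them we use $\Gamma_b\le4$.

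Each $\nu_c$ has a smooth part. Precisely, $\nu_c\ge\theta\rho_c$, where $\rho_c$ is a smooth probability density vanishing near $0$ and $\Delta$, and

$$\int\rho_c'^2/\rho_c\le W_c\equiv I_0\max(p_c^2,\Delta^{-2}),$$

with universal constants $\theta$ and $I_0$ [16]. Fix an active contact $b$. Given the gaps, put each other active contact $c$ of its cube in a set $S$, independently and with probability $\theta\rho_c(h_c)/\nu_c(h_c)$. Call $\pi_S(h)$ the probability of $S$. Under $\prod\nu_c$, each contact belongs to $S$ independently with probability $\theta$. Given $S$, the gaps are still independent, and those in $S$ have laws $\rho_c$.

Let $v^S$ be the displacement of the mobile particles of the cube that attains

$$\kappa_b(S)=\min\Big\{\sum_{c\in S}W_c(Rv)_c^2+\lambda|v|^2:\ (Rv)_b=1,\ (Rv)_c=0\text{ for }c\notin S\cup\{b\}\Big\}.$$

We set $\kappa_b=\infty$ if the constraints cannot be met. We then take

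$$X=\Theta\,\chi(h_b)\sum_{S:\ \kappa_b(S)\le W_b}\pi_S\,v^S,\qquad\chi(h)=\frac1{\nu_b(h)}\int_h^\infty\hat A\,\nu_b .$$

The smooth cutoff $\Theta$ vanishes if a mobile particle of the cube has $\eta_i<L^{-1/2}$, or if one of its other active gaps is within $\gamma'$ of $0$ or $\Delta$. It equals one outside twice these margins. We take $\gamma'$ so small that the doubled margins avoid the supports of the $\rho_c$.

The product $\nu_b\chi$ is continuous and vanishes at $h=0$. In the SWB model it also vanishes at $h=\Delta$. Hence $X$ is admissible in Eq. (15). Furthermore $W_b|\chi|^2\le4I_0\Lambda^2e^{2J}$ [17].

As a function of the mobile particles of the cube, $\mu$ is proportional to $\exp(U+\sum p_ch_c)\prod\nu_c(h_c)$, where $c$ runs over active contacts. At these particles $\Phi$ is stationary, so $(R^Tp)_i=-\nabla_iU(\bar x)=O(L^{-1/2})$. The exponent therefore has gradient $o(1)$ wherever $\Theta\ne0$. Also $v^S$ is bounded and $v^S\cdot\nabla h_c=(Rv^S)_c+O(\epsilon L)$, so that $\pi_S\,v^S\cdot\nabla\Theta=o(1)$. Where $\Theta=1$ we obtain $Y=\sum_S\pi_SY_S+o(1)$, with

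$$Y_S=\chi(h_b)\sum_{c\in S}(Rv^S)_c\,\frac{\rho_c'(h_c)}{\rho_c(h_c)}\quad\text{if }\kappa_b\le W_b,\qquad Y_S=\hat A\quad\text{otherwise}.$$

Elsewhere $Y$ is bounded independently of $\gamma'$, up to $o(1)$. The event $\Theta\ne1$ has mean probability $O(\gamma')+o(1)$, and we let $\gamma'\to0$ after $\epsilon\to0$.

By Eq. (14) we may now average with $\prod\nu_c$. Given $S$, the variables $\rho_c'/\rho_c$ are independent and centered, with variances at most $W_c$. Jensen's inequality for the sum over $S$ turns Eq. (15) into

$$\sum_b\Gamma_b(t)\le C\Lambda^2e^{2J}\sum_{b\ {\rm active}}{\rm E}_S\,\frac{\kappa_b}{\kappa_b+W_b}+CN_*+o(N).\tag{16}$$

The last sum is bounded by a count of soft modes. Draw $S$ among all active contacts. Let $\mathcal W$ be diagonal, with entries $W_c$ on $S$ and a common large value elsewhere, and define

$$Q=\lambda\,\big(\lambda+\mathcal W^{1/2}R_*R_*^T\mathcal W^{1/2}\big)^{-1}\ge0.$$

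As the large value tends to infinity, the Sherman–Morrison formula gives $Q_{bb}\to\kappa_b/(\kappa_b+W_b)$ for $b\in S$, with $\kappa_b$ evaluated at $S\setminus\{b\}$. The event $b\in S$ has probability $\theta$ and is independent of $\kappa_b$. So the sum in Eq. (16) is at most the limit of ${\rm E}\,{\rm Tr}\,Q/\theta$.

The trace decreases as $\mathcal W$ increases, and $\mathcal W\ge I_0/\Delta^2$. Interlacing and Eq. (1) thus give

$${\rm Tr}\,Q\le C(\lambda\Delta^2)^{\alpha/2}N+dN_*+o(N).$$

Letting $r$ and $K$ tend to infinity proves Eq. (5).

Equation (5) also shows that, in the SW model, the gaps finally fluctuate on at least the hard-sphere scale, however narrow or deep the well:

$$\liminf_{t\to\infty}\,\liminf_{\epsilon\to0}\,\liminf_{N\to\infty}\frac1M\sum_b\big\langle[h_b(t)-h_b(0)]^2\big\rangle\ge\frac23 .\tag{17}$$

To see this, use $1-\cos u\le u^2/2$ in Eq. (5) and let $q\to0$. The left side is then bounded below by the lower limit of $2M^{-1}\sum_{m_b\le K}{\rm Var}\,\nu_b$, for every $K$. A nonincreasing density is a mixture of uniform densities starting at zero, so ${\rm Var}\,\nu_b\ge m_b^2/3$.

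Next, Eq. (7) at $x=0$ gives $\sum p_b(m_b-1)\ge0$. Monotonicity of $p(m)$ and Eq. (3) give $p(m)(m-1)\le p(1)[\min(m,1+e^J)-1]$. So the average of $\min(m_b,1+e^J)$ is at least one. Equation (9), the Schwarz inequality and $K\to\infty$ yield Eq. (17). Confinement to the well would give at most $\Delta^2$. For the mean-square motion of the gaps, this is the lower bound anticipated in Ref. [4].

These results separate two effects that were linked in Ref. [3]. Bond breaking does destabilize the attractive plateau. Subtracting the two forms of $f_A$ gives the amplitude that it removes,

$$f_A^{\rm SWB}-f_A^{\rm SW}=\frac1M\sum_bn_b(1-n_b)\,\big|\bar A_b^{\rm in}-\bar A_b^{\rm out}\big|^2,$$

where "in" and "out" label the means inside and outside the well. For $\alpha=1$ this amplitude is lost at least as fast as $t^{-1/2}$. The absence of a jump, however, does not depend on bond breaking, since Eq. (6) holds for unbreakable bonds too. It follows from isostaticity. In a close-packed crystal $M>dN$, and the gaps obey an extensive number of linear relations through which bonds can cooperate, as they do in the transition of Ref. [9]. An isostatic glass lacks these relations.

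The results concern the Brownian dynamics of the gaps within one basin, under assumptions (i)–(iii). They do not describe aging or the collective density correlator on the larger scale of the soft modes. Nor do they exclude a jump whose size or temperature vanishes as $\epsilon\to0$. Within this scope, neither the SW nor the SWB model has a finite glass-glass discontinuity at any positive temperature.

---

[1] L. Fabbian *et al.*, Phys. Rev. E **59**, R1347 (1999); J. Bergenholtz and M. Fuchs, Phys. Rev. E **59**, 5706 (1999); K. Dawson *et al.*, Phys. Rev. E **63**, 011401 (2000).

[2] K. N. Pham *et al.*, Science **296**, 104 (2002); T. Eckert and E. Bartsch, Phys. Rev. Lett. **89**, 125701 (2002).

[3] E. Zaccarelli, G. Foffi, F. Sciortino and P. Tartaglia, Phys. Rev. Lett. **91**, 108301 (2003).

[4] E. Zaccarelli, F. Sciortino and P. Tartaglia, cond-mat/0406011 (2004).

[5] E. Zaccarelli and W. C. K. Poon, Proc. Natl. Acad. Sci. USA **106**, 15203 (2009).

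[6] C. J. Fullerton and L. Berthier, Phys. Rev. Lett. **125**, 258004 (2020).

[7] M. Sellitto and F. Zamponi, Europhys. Lett. **103**, 46005 (2013).

[8] C. Luo and L. M. C. Janssen, arXiv:2105.06417 (2021).

[9] P. Bolhuis, M. Hagen and D. Frenkel, Phys. Rev. E **50**, 4880 (1994).

[10] C. Brito and M. Wyart, Europhys. Lett. **76**, 149 (2006); J. Chem. Phys. **131**, 024504 (2009). For soft spheres see E. DeGiuli, E. Lerner and M. Wyart, arXiv:1501.06995 (2015).

[11] C. S. O'Hern *et al.*, Phys. Rev. E **68**, 011306 (2003); P. Charbonneau *et al.*, Phys. Rev. Lett. **109**, 205501 (2012); E. Lerner, G. Düring and M. Wyart, Soft Matter **9**, 8252 (2013).

[12] The linearization goes back to Z. W. Salsburg and W. W. Wood, J. Chem. Phys. **37**, 798 (1962). The one-dimensional solution is due to H. Takahashi, Proc. Phys.-Math. Soc. Japan **24**, 60 (1942).

[13] Let $r_j$ be nonzero vectors spanning $\mathbb R^n$, with $H=\sum r_jr_j^T$ and exponents $c_j=r_j^TH^{-1}r_j$. Then $0<c_j\le1$, $\sum c_j=n$, and for $G_j\ge0$,

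$$\int dx\prod_jG_j(r_j\cdot x)\le(\det H)^{-1/2}\prod_jc_j^{-c_j/2}\,\|G_j\|_1^{c_j}\,\|G_j\|_\infty^{1-c_j}.$$

This is the geometric Brascamp–Lieb inequality in the variable $H^{1/2}x$, combined with $\|G\|_{1/c}\le\|G\|_1^c\|G\|_\infty^{1-c}$. H. J. Brascamp and E. H. Lieb, Adv. Math. **20**, 151 (1976); K. Ball, Lecture Notes in Math. **1376**, 251 (1989).

[14] By linear-programming duality, the smallest admissible value of $\sum|\xi_b-y_b|$ equals

$$\max_{\beta\in V^\perp}\sum_b\min_{y\in I_b}\big(|\xi_b-y|+\beta_by\big).$$

The choices $y=\xi_b$ and $y=-\gamma\,{\rm sgn}\,\beta_b$ bound each term by $\beta_b\xi_b$ and by $2/\gamma-\gamma|\beta_b|$. The second bound is nonpositive for $|\beta_b|\ge B\equiv2/\gamma^2$. So each term is at most $\xi_b$ times $\beta_b$ clipped to $[-B,B]$. The sum is therefore at most

$$-B\sum_b\xi_b+\int_{-B}^Bdu\sum_{b:\ \beta_b>u}\xi_b .$$

The first term has mean zero. For each $u$, the sets $\{b:\beta_b>u\}$ number at most $\mathcal N=(eM/k)^k$, the standard bound on the cells cut by $M$ hyperplanes in $k$ dimensions. By Hoeffding's lemma, the mean of the largest of the $\mathcal N$ sums is at most $\gamma^{-1}\sqrt{2M\ln\mathcal N}$. This gives Eq. (12). The counting step is that of V. N. Vapnik and A. Ya. Chervonenkis, Theory Probab. Appl. **16**, 264 (1971).

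[15] Every central section of the unit cube has volume at least one. Equivalently, for a matrix $B$ with $n$ independent columns, the set $|Bv|_\infty\le\tau/2$ has volume at least $\tau^n\det(B^TB)^{-1/2}$. J. D. Vaaler, Pacific J. Math. **83**, 543 (1979).

[16] One of the intervals $(0,\Delta)$ and $(\Delta,\infty)$ has probability at least $1/2$. Let $\ell$ be the smaller of its length and $1/p_c$. On its initial segment of length $\ell$ we have $\nu_c\ge1/(2e\ell)$. Rescale to this segment a fixed smooth density bounded by $2$, with compact support in $(0,1)$ and finite Fisher information $I_0$. This gives $\rho_c$, with $\theta=1/(4e)$.

[17] Since $|\hat A|\le2$ and $w$ is nonincreasing, $|\chi|\le2/p_b$. The integral of $A$ over any interval is at most $\Lambda\Delta$ in modulus and $\nu_b$ is nonincreasing, so $|\int_h^\infty A\nu_b|\le\Lambda\Delta\,\nu_b(h)$. For SW this gives $|\bar A_b|\le\Lambda\Delta e^Jp_b$, and hence $|\chi|\le2\Lambda\Delta e^J$. For SWB the same argument gives $|\chi|\le2\Lambda\Delta$ outside the well, while $|\chi|\le2\Delta$ inside it.
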